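# A short proof of the Sobolev ½-estimate for $\bar\partial$ in all real orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Shi and Yao that $\bar\partial$ has a solution operator gaining half a derivative in Sobolev spaces of negative index on strictly pseudoconvex domains. The proof needs only a $C^2$ boundary and gives one operator for all real indices. The operator is obtained by inserting Henkin's classical operator between the factors of a Calderón reproducing formula.

## 1. Introduction

Let $n\ge2$ and identify $\mathbb C^n$ with $\mathbb R^N$, $N=2n$. For a bounded open set $U$, let $H^{s,p}(U)$ be the space of restrictions to $U$ of the Bessel potential space $H^{s,p}(\mathbb R^N)$, with the quotient norm. A form on $U$ is *extendible* if its coefficients lie in some $H^{s,p}(U)$.

We say that a linear operator on extendible forms *gains $a$* if it is bounded from $H^{s,p}$ to $H^{s+a,p}$ for all $s\in\mathbb R$ and $1<p<\infty$. Our operators act on $(0,q)$-forms for every $q\ge1$; forms of degree $q>n$ are zero.

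**Theorem.** *Let $\Omega\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. There are linear operators $\mathcal H_q$, $1\le q\le n$, independent of $s$ and $p$, such that*
$$\mathcal H_q:H^{s,p}_{(0,q)}(\Omega)\to H^{s+1/2,p}_{(0,q-1)}(\Omega)$$
*is bounded for all $s\in\mathbb R$ and $1<p<\infty$, and*
$$f=\bar\partial\mathcal H_qf+\mathcal H_{q+1}\bar\partial f$$
*for every extendible $(0,q)$-form $f$. In particular, $\bar\partial\mathcal H_qf=f$ if $\bar\partial f=0$.*

### Previous results

The gain of one half goes back to Kohn for $L^2$ Sobolev spaces and to Henkin and Romanov [HR] for Hölder spaces. On $C^2$ domains, Gong [G] obtained it in Hölder–Zygmund spaces of order greater than 1, and Shi and Yao [SY1] obtained it in $H^{s,p}$ for $s>1/p$.

Negative indices were first treated by Shi and Yao [SY2]. Their Theorem 1.1 gives the range $s>1/p-k$ for $C^{k+2}$ boundaries, $k\ge1$. Their Theorem 1.2 gives all real $s$ for smooth boundaries. The theorem above contains both.

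The proof in [SY2] starts from Rychkov's extension operator $\mathcal E$. It writes the distribution $[\bar\partial,\mathcal E]f$ as a sum of derivatives of functions vanishing on $\Omega$, using specially constructed anti-derivative operators. It then moves these derivatives onto a kernel built from a regularized Henkin–Ramírez function. This requires weighted estimates for kernel derivatives of arbitrarily high order, Hardy inequalities, and an equivalent-norm theorem on Lipschitz domains. The treatment of smooth domains in [Y1] follows the same scheme.

The strongest result I know is due to Yao [Y2]. It contains the theorem above, and also covers certain $C^{1,1}$ domains and further function spaces, which I do not treat. Its proof refines the same scheme with directional anti-derivatives and $2n$ different Leray–Koppelman kernels, and ends with a spectral correction of a parametrix.

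### What is new

The contribution here is the proof. Near a boundary point, the solution operator is
$$Sf=\int_0^{t_0}\psi_t*\psi_t*T_t(\varphi_t*f)\,\frac{dt}t,\qquad\text{where}\qquad \int_0^{t_0}\psi_t*\psi_t*\varphi_t\,\frac{dt}t=\delta_0 .\tag{1}$$
Here $T_t$ is an average of Henkin's operators, and the convolutions only sample points further inside the domain. Convolutions commute with $\bar\partial$, so $S$ inherits the homotopy formula from $T_t$.

The first and last convolutions in $S$ account for all dependence on $s$, through square function estimates on $\mathbb R^N$. It remains to show that $\psi_t*T_t$ has size $t^{1/2}$. This is a single estimate, involving neither $s$ nor $p$, and it follows from Taylor's formula of order two (Lemma 3).

Henkin's kernel is thus applied only to smooth forms, and is never differentiated in the variable of integration. This is why a $C^2$ boundary suffices. The proof uses no Sobolev extension operator, commutator $[\bar\partial,\mathcal E]$, anti-derivative operator, Hardy inequality, Henkin–Ramírez function or spectral theory.

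Reproducing formulas supported in a cone, with infinitely many vanishing moments, are due to Rychkov [R], following Calderón and Stein. They were brought into $\bar\partial$ theory in [SY1]. We construct the variant we need from scratch. The passage from local to global is Grauert's bumping method, as used for example in [K] and [GS].

### Tools

Besides the duality $(H^{s,p}(\mathbb R^N))'=H^{-s,p'}(\mathbb R^N)$ and the invariance of $H^{s,p}$ under smooth cutoffs and local changes of coordinates, we use three textbook results. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

**Mikhlin's theorem** [BL, Theorem 6.1.6]. If $m$ takes values in a Hilbert space $\mathfrak h$ and $\|\partial^\alpha m(\xi)\|_{\mathfrak h}\le C_\alpha\langle\xi\rangle^{-|\alpha|}$ for all $\alpha$, then $f\mapsto(m\hat f)^\vee$ is bounded from $L^p$ to $L^p(\mathfrak h)$ for $1<p<\infty$.

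**Henkin's formula on a convex domain** [CS, §11.2]. Let $D$ be bounded and convex with $C^2$ defining function $r$, and put
$$\Phi(z,\zeta)=\sum_j\frac{\partial r}{\partial\zeta_j}(\zeta)(\zeta_j-z_j).$$
There is an explicit operator $T_D$ with $g=\bar\partial T_Dg+T_D\bar\partial g$ on $D$ for all $g\in C^\infty_{(0,q)}(\overline D)$, $q\ge1$. Each coefficient of $T_Dg(z)$ is a linear combination of terms
$$\int_Db(z-\zeta)g_I(\zeta)\,dV(\zeta)\qquad\text{and}\qquad\int_{\partial D}\ell(z,\zeta)a(\zeta)g_I(\zeta)\,d\sigma(\zeta).\tag{2}$$
Here $g_I$ is a coefficient of $g$, and $a$ is a universal polynomial in the unit normal and the first and second derivatives of $r$. The kernels are
$$b(w)=\frac{\bar w_j}{|w|^{2n}},\qquad \ell(z,\zeta)=\frac{\bar\zeta_j-\bar z_j}{\Phi(z,\zeta)^k\,|\zeta-z|^{2(n-k)}},\quad1\le k\le n-1 .$$
We quote only this identity, and no estimate for $T_D$.

**Hörmander's theorem** [H]. On a bounded pseudoconvex open set, every $\bar\partial$-closed $h\in L^2_{(0,q)}$, $q\ge1$, equals $\bar\partial u$ for some $u$ with $\|u\|_2\le C\|h\|_2$.

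## 2. The reproducing formula

Fix $0<t_0\le1/4$. Throughout, $0<t\le t_0$, and implied constants do not depend on $t$. Put $\mathfrak h=L^2((0,t_0),dt/t)$, $B_a=\{|z|<a\}$ and $k^{[t]}(x)=t^{-N}k(x/t)$.

Call a family $(e_t)$ of Schwartz functions *negligible* if each of its Schwartz seminorms is $O(t^L)$ for every $L$. Call a continuous family $(k_t)$ *admissible* if $k_t=k^{[t]}+e_t$, where $(e_t)$ is negligible and $k$ is a Schwartz function all of whose moments vanish. The last condition says that $\hat k$ vanishes to infinite order at $0$.

**Lemma 1.** *There are admissible families $(\varphi_t)$ and $(\psi_t)$, supported in $[t,\infty)^N\cap B_{1/2}$, such that for every compactly supported distribution $f$,*
$$f=\lim_{\varepsilon\to0}\int_\varepsilon^{t_0}\psi_t*\psi_t*\varphi_t*f\,\frac{dt}t\qquad\text{in }\mathscr S'.$$

*Proof.* We first find a Schwartz function $\theta$, supported in $[1,\infty)^N$, with integral 1 and all other moments zero. Take Stieltjes' function
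$$h(x)=e^{-(\log x)^2}\sin(2\pi\log x)\quad(x>0),\qquad h(x)=0\quad(x\le0).$$
It is Schwartz. All its moments vanish, since the substitution $\log x=v+(j+1)/2$ turns $\int x^jh\,dx$ into the integral of an odd function. The Stieltjes transform $c(a)=\int h(x)(x+a)^{-1}dx$ is analytic and not identically zero, so $c(a)\ne0$ for some $a\ge1$. Then
$$\theta(x)=\prod_{j=1}^N\frac{h(x_j-a)}{c(a)\,x_j}$$
has the required properties.

Choose $\eta\in C_c^\infty(B_{t_0})$ equal to 1 near $0$, and set
$$\theta_t=\eta\,\theta^{[t]},\qquad\psi_t=\theta_t-\theta_t*\theta_t,\qquad\varphi_t=-30\,t\,\partial_t\theta_t .$$
The supports are as stated, and $\theta_{t_0}=0$.

For any Schwartz function $k$, the family $(1-\eta)k^{[t]}$ is negligible. Convolution with $\theta^{[t]}$ preserves negligibility, because the seminorms of $\theta^{[t]}$ grow at most like powers of $1/t$. So, up to negligible families, $\psi_t$ and $\varphi_t$ are the dilates of the functions with Fourier transforms $\hat\theta(1-\hat\theta)$ and $-30\,\xi\cdot\nabla\hat\theta$. Both transforms vanish to infinite order at $0$, so both families are admissible.

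Finally, the polynomial $P(x)=30\int_0^x(y-y^2)^2dy$ has $P(0)=0$ and $P(1)=1$. Hence
$$\int_\varepsilon^{t_0}\hat\psi_t^{\,2}\,\hat\varphi_t\,\frac{dt}t=-\int_\varepsilon^{t_0}\partial_t\big[P(\hat\theta_t)\big]\,dt=P(\hat\theta_\varepsilon)\longrightarrow1$$
pointwise and boundedly. Multiply by $\hat f$ and use dominated convergence. ∎

**Lemma 2.** *Let $(k_t)$ be admissible, $s\in\mathbb R$ and $1<p<\infty$. Then, on $\mathbb R^N$,*
$$\|t^{-s}k_t*f\|_{L^p(\mathfrak h)}\lesssim\|f\|_{H^{s,p}},\tag{3}$$
$$\Big\|\int_0^{t_0}k_t*v_t\,\frac{dt}t\Big\|_{H^{s,p}}\lesssim\|t^{-s}v_t\|_{L^p(\mathfrak h)}.\tag{4}$$
*In (4), $(v_t)$ is any measurable family in $L^p$ for which the right side is finite, and the integral converges in $\mathscr S'$.*

*Proof.* For all $\alpha$ and $L$,
$$|\partial^\alpha\hat k_t(\xi)|\lesssim\langle\xi\rangle^{-|\alpha|}\min\big(t\langle\xi\rangle,(t\langle\xi\rangle)^{-1}\big)^L .$$
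For the term $\hat k(t\xi)$, this holds because $\hat k$ is Schwartz and vanishes to infinite order at $0$. For the negligible term, it holds because $|\partial^\alpha\hat e_t|\lesssim t^L\langle\xi\rangle^{-L-|\alpha|}$.

Taking $L>|s|$ shows that the $\mathfrak h$-valued multiplier $(t\langle\xi\rangle)^{-s}\hat k_t(\xi)$ satisfies Mikhlin's condition. Applying it to $(1-\Delta)^{s/2}f$ gives (3).

The reflected family $k^-_t(x)=k_t(-x)$ is also admissible. For a Schwartz function $u$, the Cauchy–Schwarz and Hölder inequalities and (3) give
$$\int_0^{t_0}|\langle k_t*v_t,u\rangle|\frac{dt}t\le\|t^{-s}v_t\|_{L^p(\mathfrak h)}\|t^sk^-_t*u\|_{L^{p'}(\mathfrak h)}\lesssim\|t^{-s}v_t\|_{L^p(\mathfrak h)}\|u\|_{H^{-s,p'}} .$$
This proves the convergence and, by duality, (4). ∎

## 3. The local operator

Call a real function $\rho\in C^2(\overline{B_4})$ *adapted* if, everywhere on $\overline{B_4}$, its real Hessian is positive definite and its $N$ real first partial derivatives are positive. This is an open condition in $C^2$. Write $\omega_a=\{z\in B_a:\rho(z)<0\}$.

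**Proposition.** *If $\rho$ is adapted, there is an operator $S$ from extendible $(0,q)$-forms on $\omega_4$ to $(0,q-1)$-forms on $\omega_1$ that gains $1/2$ and satisfies*
$$f=\bar\partial Sf+S\bar\partial f\quad\text{on }\omega_1 .$$

### Setup

We may assume that $\omega_1\ne\emptyset$. After multiplying $\rho$ by a constant, all its first partial derivatives are at least 1. Then
$$\rho(z-y)\le\rho(z)-(y_1+\dots+y_N)\qquad\text{for }z,\,z-y\in B_4,\ y\in[0,\infty)^N.\tag{5}$$

Put $r=\rho+A\max(|z|^2-4,0)^3$, with $A>0$ so large that $r>0$ for $3\le|z|\le4$. The function $r$ is $C^2$, has positive definite Hessian, and equals $\rho$ on $B_2$. Its only critical point is its minimum, where it is negative.

Fix $t_0\in(0,1/4]$ with $\min r<-2t_0$, and take $\varphi_t,\psi_t$ from Lemma 1. We have $|\nabla r|\approx1$ on $B_2$ and on $\{r\ge-2t_0\}$. For $0<\tau\le2t_0$, the set $D_\tau=\{r<-\tau\}$ is a convex $C^2$ domain with closure in $\omega_3$.

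For a smooth form $g$ on $\mathbb C^n$, define
$$T_tg=\frac1t\int_t^{2t}T_{D_\tau}g\,d\tau\qquad\text{on }D_{2t},$$
using the defining function $r+\tau$ for $D_\tau$. Averaging Henkin's formula gives
$$g=\bar\partial T_tg+T_t\bar\partial g\qquad\text{on }D_{2t}.\tag{6}$$

Let $W_t=D_{3t}\cap B_{3/2}$. By (5) and the support conditions in Lemma 1:

* **(a)** $\omega_3-\operatorname{supp}\varphi_t\subset\omega_4$.
* **(b)** $\omega_1-\operatorname{supp}\psi_t\subset W_t$.
* **(c)** If $z\in W_t$ and $y\in\operatorname{supp}\psi_t$, the segment $[z,z-y]$ lies in $D_{3t}\cap B_2$.

By (c), $\psi_t*T_tg$ is defined on $W_t$.

### The kernel estimate

**Lemma 3.** *There is a kernel $M\ge0$, independent of $t$, with*
$$\sup_z\int M(z,\zeta)\,dV(\zeta)+\sup_\zeta\int M(z,\zeta)\,dV(z)<\infty,\tag{7}$$
*such that for all smooth forms $g$ and all $z\in W_t$,*
$$|\psi_t*T_tg(z)|\lesssim t^{1/2}\int M(z,\zeta)\,|g(\zeta)|\,dV(\zeta).$$

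*Proof.* We treat the two kinds of terms in (2) separately and add the resulting kernels.

*Volume terms.* Write $\psi_t=\psi^{[t]}+e_t$ as in the definition of admissibility. The transform $\hat b$ is homogeneous of degree $-1$ and smooth away from $0$, and $\hat\psi$ vanishes to infinite order at $0$. So $\psi*b$ is a Schwartz function, and in particular $|\psi*b(w)|\lesssim|w|^{1/2-N}$. Also $\|e_t*b\|_\infty\lesssim t$, since $b\in L^1+L^\infty$. Thus, for $|w|\le5$,
$$|\psi_t*b(w)|\le t^{1-N}|(\psi*b)(w/t)|+Ct\lesssim t^{1/2}|w|^{1/2-N}.$$
These terms are therefore controlled by the kernel $|z-\zeta|^{1/2-N}\mathbf 1_{|z-\zeta|\le5}$, which satisfies (7).

*Boundary terms.* Let
$$X=\{(z,\zeta)\in B_2\times B_3:\ -2t_0<r(\zeta)<0,\ \ r(z)<\tfrac32r(\zeta)\}.$$
Since the Hessian of $r$ is positive definite,
$$2\operatorname{Re}\Phi(z,\zeta)=\nabla r(\zeta)\cdot(\zeta-z)\ge r(\zeta)-r(z)+c|\zeta-z|^2 .$$
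On $X$ we have $r(\zeta)-r(z)\ge|r(z)|/3\ge|r(\zeta)|/3$. Hence
$$|r(z)|+|r(\zeta)|+|\zeta-z|^2\lesssim|\Phi(z,\zeta)|\lesssim|\zeta-z|\qquad\text{on }X.\tag{8}$$
It follows that each $z$-derivative of $\ell$ costs at most a factor $|\Phi|^{-1}$. So for $j=0,1,2$ we have, on $X$,
$$|\nabla_z^j\ell|\lesssim|\Phi|^{-k-2}|\zeta-z|^{1-2(n-k)}\lesssim\mu(z,\zeta):=|\Phi|^{-3}|\zeta-z|^{3-2n}.\tag{9}$$

Let $z\in W_t$, $t<-r(\zeta)<2t$ and $y\in\operatorname{supp}\psi_t$. By (c), every $x\in[z,z-y]$ has $(x,\zeta)\in X$, so (8) gives $t\lesssim|\Phi(x,\zeta)|\lesssim|\zeta-x|$. Both $\Phi(x,\zeta)$ and $\zeta-x$ are Lipschitz in $x$. Therefore
$$|\Phi(z,\zeta)|\lesssim(1+|y|/t)\,|\Phi(x,\zeta)|,\qquad|\zeta-z|\lesssim(1+|y|/t)\,|\zeta-x|,$$
and so $\mu(x,\zeta)\lesssim(1+|y|/t)^N\mu(z,\zeta)$. Taylor's formula and (9) now give
$$\ell(z-y,\zeta)=\ell(z,\zeta)-y\cdot\nabla_z\ell(z,\zeta)+O\big(|y|^2(1+|y|/t)^N\mu(z,\zeta)\big).$$

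Integrate this against $\psi_t(y)$. By admissibility, each of
$$\int\psi_t(y)\,dy,\qquad\int y\,\psi_t(y)\,dy,\qquad\int|y|^2(1+|y|/t)^N|\psi_t(y)|\,dy$$
is $O(t^2)$. Using (9) again, we obtain
$$|(\psi_t*\ell(\cdot,\zeta))(z)|\lesssim t^2\mu(z,\zeta).$$
The factor $a$ in (2) is bounded uniformly in $\tau$. By the coarea formula, the boundary terms contribute at most a constant times
$$\frac1t\int_{\{t<-r<2t\}}t^2\mu(z,\zeta)|g(\zeta)|\,dV(\zeta)\le t^{1/2}\int M_1(z,\zeta)|g(\zeta)|\,dV(\zeta),$$
where $M_1(z,\zeta)=|r(\zeta)|^{1/2}\mu(z,\zeta)\mathbf 1_X(z,\zeta)$.

*Verification of (7) for $M_1$.* Let $x$ be whichever of $z,\zeta$ is held fixed. Put $d=|r(x)|$, and use $w=\zeta-z$ as the variable of integration. On $X$ we have $0<|r(\zeta)|\le d$ and, by (8),
$$\Big|\sum_j\frac{\partial r}{\partial z_j}(x)\,w_j\Big|\le|\Phi|+C|w|^2\lesssim|\Phi| .$$
Since $|\nabla r(x)|\approx1$, there are unitary coordinates $w=(w_1,w')\in\mathbb C\times\mathbb C^{n-1}$ in which the left side is comparable to $|w_1|$. Then $|\Phi|\gtrsim d+|w_1|+|w'|^2$. Integrating first in $w_1$, and then in polar coordinates in $w'$, we get
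$$\int M_1\,dV(w)\lesssim\int_{\mathbb C^n}\frac{d^{1/2}\,dV(w)}{(d+|w_1|+|w'|^2)^3\,|w'|^{2n-3}}=C\int_0^\infty\frac{d^{1/2}}{d+\lambda^2}\,d\lambda=\frac{C\pi}2 .\qquad∎$$

### Proof of the Proposition

Let $f\in H^{s,p}_{(0,q)}(\omega_4)$. Choose a compactly supported extension $\tilde f$ of comparable norm, as the definition of the quotient norm allows. Set
$$v_t[f]=\mathbf 1_{W_t}\cdot\big(\psi_t*T_t(\varphi_t*\tilde f)\big),\qquad Sf=\Big(\int_0^{t_0}\psi_t*v_t[f]\,\frac{dt}t\Big)\Big|_{\omega_1}.$$
By (b), this is formula (1). The form $T_tg$ depends only on $g|_{\omega_3}$, so by (a), $v_t[f]$ does not depend on the choice of $\tilde f$. Thus $S$ is linear and independent of $s$ and $p$.

Lemma 3 and Minkowski's inequality give, for every $z$,
$$\big\|t^{-s-1/2}v_t[f](z)\big\|_{\mathfrak h}\lesssim\int M(z,\zeta)\,\big\|t^{-s}\varphi_t*\tilde f(\zeta)\big\|_{\mathfrak h}\,dV(\zeta).$$
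By (7) and Schur's test, $M$ defines a bounded operator on $L^p$. Lemma 2 therefore shows that the integral defining $Sf$ converges, and that
$$\|Sf\|_{H^{s+1/2,p}(\omega_1)}\lesssim\big\|t^{-s-1/2}v_t[f]\big\|_{L^p(\mathfrak h)}\lesssim\|t^{-s}\varphi_t*\tilde f\|_{L^p(\mathfrak h)}\lesssim\|f\|_{H^{s,p}(\omega_4)} .$$

For the homotopy formula, use $\bar\partial\tilde f$ as the extension of $\bar\partial f$. By (6) and (c),
$$\bar\partial v_t[f]+v_t[\bar\partial f]=\psi_t*\varphi_t*\tilde f\qquad\text{on }W_t.$$
By (b), we may convolve this with $\psi_t$ to get an identity on $\omega_1$. Integrating in $t$ and applying Lemma 1 gives $\bar\partial Sf+S\bar\partial f=f$ on $\omega_1$. ∎

## 4. From local to global

We use the local operators to push the problem onto a neighborhood of $\overline\Omega$, where only interior regularity is needed. Note that any operator of the form $I-\bar\partial A-A\bar\partial$ commutes with $\bar\partial$.

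**Lemma 4.** *Let $\Omega\Subset G\Subset\Omega'$ be bounded open sets, with $G$ pseudoconvex. There is an operator $A$ from extendible forms on $\Omega'$ to forms on $\Omega$ that gains $1$ and satisfies $f=\bar\partial Af+A\bar\partial f$ on $\Omega$.*

*Proof.* Let $\vartheta$ be the formal adjoint of $\bar\partial$. The operator $\Box=\bar\partial\vartheta+\vartheta\bar\partial$ acts on coefficients as a constant multiple of the Laplacian. Let $E$ be its Newtonian fundamental solution and put $Ku=\vartheta(E*u)$. Then $u=\bar\partial Ku+K\bar\partial u$ for compactly supported $u$.

Take $\chi\in C_c^\infty(\Omega')$ equal to 1 near $\overline G$. On $G$,
$$f=\bar\partial K(\chi f)+K(\chi\bar\partial f)+Rf,\qquad Rf:=K(\bar\partial\chi\wedge f)|_G .$$
The map $f\mapsto K(\chi f)|_G$ gains 1 by Mikhlin's theorem, since after a cutoff far from the origin the Fourier transform of $\nabla E$ is a symbol of order $-1$. The operator $R$ commutes with $\bar\partial$ and satisfies $\vartheta R=0$. It is bounded from every $H^{s,p}(\Omega')$ to $L^2(G)$, because $\operatorname{supp}\bar\partial\chi$ is disjoint from $\overline G$.

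Let $\Pi$ be the orthogonal projection of $L^2(G)$ forms onto $\bar\partial$-closed forms. Let $Qh$ be the solution of $\bar\partial u=\Pi h$ that is orthogonal to the closed forms. By Hörmander's theorem, $Q$ is bounded on $L^2(G)$. If $h,\bar\partial h\in L^2(G)$, then $Q\bar\partial h=h-\Pi h$, so
$$h=\bar\partial Qh+Q\bar\partial h.$$

A form orthogonal to the closed forms is annihilated by $\vartheta$. This applies to $Qh$ and to $h-\Pi h$, so $\Box Qh=\vartheta\Pi h=\vartheta h$. Consequently $QRf$ has harmonic coefficients, and its $L^2(G)$ norm controls all its derivatives near $\overline\Omega$. The operator $Af=(K(\chi f)+QRf)|_\Omega$ has the required properties. ∎

### Proof of the Theorem

Choose a $C^2$ defining function $\rho$ for $\Omega$ that is strictly plurisubharmonic near $\partial\Omega$, positive off $\overline\Omega$, and equal to 1 outside a compact set.

*Charts.* Every boundary point is the center of a holomorphic chart, with image a neighborhood of $\overline{B_4}$, in which $\rho$ is adapted. Indeed, take the Levi polynomial at that point as the last coordinate, as in Narasimhan's lemma. Then
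$$\rho(w)=2\operatorname{Re}w_n+(\text{a positive definite Hermitian form in }w)+o(|w|^2),$$
so the real Hessian is positive definite at $0$. A unitary map makes $\nabla\rho(0)$ a positive multiple of $(1,\dots,1)$. Both conditions in the definition of adaptedness now hold near $0$, and a dilation finishes the construction.

*Bumps.* Choose $J$ such charts whose unit balls $V_1,\dots,V_J$ cover $\partial\Omega$. Choose $\beta_i,\chi_i\in C_c^\infty(V_i)$ such that $\beta_i\ge0$, $\sum\beta_i>0$ on $\partial\Omega$, and $\chi_i=1$ near $\operatorname{supp}\beta_i$. Put
$$\rho_i=\rho-\varepsilon(\beta_1+\dots+\beta_i),\qquad\Omega_i=\{\rho_i<0\},$$
where $\varepsilon>0$ is so small that $\rho_{i-1}$ is adapted in the $i$-th chart for each $i$. Then
$$\Omega=\Omega_0\subset\Omega_1\subset\dots\subset\Omega_J,\qquad\Omega_i\setminus\Omega_{i-1}\subset\operatorname{supp}\beta_i,\qquad\overline\Omega\subset\Omega_J .$$

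Let $S_i$ be the operator of the Proposition for $\rho_{i-1}$ in the $i$-th chart. For an extendible form $f$ on $\Omega_{i-1}$, define on $\Omega_{i-1}$
$$A_if=\chi_iS_if,\qquad R_if=f-\bar\partial A_if-A_i\bar\partial f=(1-\chi_i)f-\bar\partial\chi_i\wedge S_if .$$
The operator $A_i$ gains $1/2$.

Both $1-\chi_i$ and $\bar\partial\chi_i$ vanish near $\operatorname{supp}\beta_i$. We may therefore extend $R_if$ by zero to $\Omega_i$, and the resulting operator $R_i$ still commutes with $\bar\partial$. It gains 0 as an operator from $\Omega_{i-1}$ to $\Omega_i$. To see this, let $\tilde f$ and $\tilde u$ be any $H^{s,p}(\mathbb C^n)$ extensions of $f$ and $S_if$. Then $R_if$ is the restriction to $\Omega_i$ of $(1-\chi_i)\tilde f-\bar\partial\chi_i\wedge\tilde u$.

*Conclusion.* For small $\gamma>0$, the set $G=\{\rho<\gamma\}$ is pseudoconvex and $\Omega\Subset G\Subset\Omega_J$. Let $A_{J+1}$ be the operator of Lemma 4 with $\Omega'=\Omega_J$. Put $F_0=I$ and $F_i=R_i\cdots R_1$, and define
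$$\mathcal Hf=\sum_{i=1}^{J+1}(A_iF_{i-1}f)|_\Omega .$$
Each $F_i$ gains 0 and each $A_i$ gains $1/2$, so $\mathcal H$ gains $1/2$. Since the $F_i$ commute with $\bar\partial$, we have on $\Omega$
$$\bar\partial A_iF_{i-1}f+A_iF_{i-1}\bar\partial f=\begin{cases}F_{i-1}f-F_if,&1\le i\le J,\\ F_Jf,&i=J+1.\end{cases}$$
Summing over $i$ gives $\bar\partial\mathcal Hf+\mathcal H\bar\partial f=f$. Take $\mathcal H_q$ to be the restriction of $\mathcal H$ to $(0,q)$-forms. ∎
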